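\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\gev}{\,{\rm GeV}}
\newcommand{\tev}{\,{\rm TeV}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\mm}{\mu^+\mu^-}
\newcommand{\cM}{{\cal M}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cN}{{\cal N}}
\newcommand{\head}[1]{\medskip\noindent{\bf\boldmath #1}}

\begin{document}
\title{Higgs Penguins without Scans:\\ Exact Correlations between Meson Mixing and Dimuon Decays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Flavour-changing couplings of a heavy Higgs doublet correlate meson mixing with decays to $\mm$. In supersymmetric flavour models this correlation has been known from parameter scans, and analytically for special chiral structures. We determine it for arbitrary complex left- and right-handed couplings. For $B_{s,d}$ mesons we find one necessary and sufficient sum rule among five observables, and the exact minimum of the branching ratio for a given mixing amplitude. For kaons we find the exact maximum of $Br(K_S\to\mm)$ for given $Br(K_L\to\mm)$ and given Higgs contribution to $\Delta M_K$. If Higgs exchange dominates the new effects, $M_A/\tan\beta\ge40\gev$, and this contribution does not exceed the measured $\Delta M_K$, then $Br(K_S\to\mm)\lesssim2.7\times10^{-11}$ and its CP-violating part is at most $4\times10^{-12}$. Earlier analyses with general couplings allowed both to reach the experimental limit, now $2.1\times10^{-10}$.
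\end{abstract}

\section{Overture}

One deviation from the Standard Model (SM) in a flavour-changing neutral current (FCNC) process would say little about its origin. A pattern of deviations can say much more. Buras \cite{Buras09} built a search strategy for new physics (NP) on this observation and illustrated it with the supersymmetric flavour models of \cite{ABGPS}. In two models with right-handed currents, a large CP asymmetry $S_{\psi\phi}$ pushed $Br(B_s\to\mm)$ up to several $10^{-8}$, the link being the exchange of heavy neutral Higgs bosons. The ratio of the $B_d$ and $B_s$ rates could also fall far below its value in minimal flavour violation (MFV). These results came from scans of particular models, which cannot establish where the boundary of an allowed region lies.

Such boundaries matter more now that the possible effects are smaller. LHCb finds \cite{LHCbB}
\begin{equation}\label{data}
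\overline{Br}(B_s\to\mm)=(3.25\pm0.29)\times10^{-9},\qquad
Br(B_d\to\mm)=(1.14^{+0.42}_{-0.39})\times10^{-10},
\end{equation}
against the SM values $(3.66\pm0.14)\times10^{-9}$ and $(1.03\pm0.05)\times10^{-10}$ \cite{BBS}. The limit $Br(K_S\to\mm)<2.1\times10^{-10}$ \cite{LHCbK} is still forty times the SM value. In the $M_h^{125}$ scenario of the MSSM, ATLAS excludes $\tan\beta$ above $8$, $19$ and $50$ at $M_A=1$, $1.5$ and $2\tev$ \cite{ATLAS}. We therefore take $M_A/\tan\beta\ge40\gev$ as our reference range.

Here we derive the Higgs-mediated correlations in closed form, with no assumption on the flavour structure. The paper has three parts. Section 2 formulates four goals and recalls what is known about each. Section 3 reaches these goals and collects the numerical consequences in a table. Section 4 summarizes and lists what remains open. All numbers follow from inserting the quoted inputs into the formulae.

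\section{Four Goals for Higgs-Mediated FCNC Processes}

A heavy doublet has two independent couplings $Y_1$ and $Y_2$ to a pair of quark flavours, one for each chirality. It is well known that mixing constrains their product, while the dimuon amplitudes are linear in them \cite{BCRS,GJNT,CKG}. Our goals concern the case in which both are present, with arbitrary sizes and phases.

\head{Goal 1: All Relations among the $B_s$ Observables}

Mixing provides $\Delta M_s$ and $S_{\psi\phi}$. The time-dependent $B_s\to\mm$ rate provides the branching ratio and the asymmetries $\cA\equiv\cA^{\mu\mu}_{\Delta\Gamma}$ and $\cS\equiv\cS_{\mu\mu}$. Buras, Chankowski, Rosiek and S{\l}awianowska \cite{BCRS} related $\Delta M_s$ to the branching ratio in MFV, where $Y_2^*/Y_1=m_s/m_b$. Tree-level scalar exchange was studied in \cite{BDGKN,BFGK} for particular relations between the couplings. We want the complete allowed set of all five observables.

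\head{Goal 2: How Small Can $Br(B_{s,d}\to\mm)$ Be?}

With a single coupling the rate cannot drop below about half of its SM value \cite{LN,ACSY}. Including the width difference $y_s=\Delta\Gamma_s/2\Gamma_s$, the factor is $(1-y_s)/2$ \cite{BFGK}. With two couplings the decay amplitude can vanish. We want the exact minimum for a given mixing amplitude. It should contain both this bound and the enhancement seen in \cite{Buras09,ABGPS} as special cases.

\head{Goal 3: How Large Can $Br(K_S\to\mm)$ Be?}

Chobanova et al.\ \cite{Chob} showed that $K_L\to\mm$ bounds $K_S\to\mm$ if only one chirality is present. They noted that this bound can be relaxed if both are present or if the heavy Higgs bosons are not degenerate. Their MSSM scans gave values up to $3.5\times10^{-11}$, and up to the experimental limit in fine-tuned regions. We want a bound that covers both loopholes.

\head{Goal 4: The CP-Violating Part of $K_S\to\mm$}

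In the SM the decay into the $\ell=0$ state is governed by short distances \cite{IU,DK,DGGS}. Dery and Ghosh \cite{DG} concluded that a second doublet can raise this rate about 1280-fold, up to the LHCb limit. We want to know when this is possible, and what the maximum is in supersymmetry.

\section{Exact Correlations for Arbitrary Flavour Structure}

\subsection{Strategy}

Let $\bar\cM=(Q\bar q)$ with $(Q,q)=(b,s)$, $(b,d)$ or $(s,d)$. The neutral component $H$ of the heavy doublet is a complex field with
\begin{equation}\label{lag}
{\cal L}=-M^2|H|^2-(HJ+{\rm h.c.}),\qquad
J=Y_1\,\bar qP_RQ+Y_2\,\bar QP_Rq+Y_\mu\,\bar\mu P_R\mu .
\end{equation}
We work at tree level in $H$, neglect its mixing with the light Higgs boson, and take it to be the only source of scalar dimuon operators. This is the usual description of Higgs penguins in the MSSM at large $\tan\beta$ and $M=M_A\gg M_Z$ \cite{ABGPS,BCRS,GJNT}. The squark flavour structure enters only through $Y_{1,2}$. We define
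\begin{equation}
\Lambda=\frac{M}{|Y_\mu|},\qquad \bar M=\frac{\sqrt2\,m_\mu}{v}\,\Lambda=\frac{\Lambda}{1648},\qquad v=246\gev .
\end{equation}
In the MSSM, $\bar M=M_A/\tan\beta$ up to the threshold correction to the muon Yukawa coupling.

Other contributions, such as boxes and $Z$ penguins, are kept as parameters in the general formulae. By \emph{Higgs dominance} we mean that they take their SM values. This is appropriate for heavy superpartners, whose boxes and $Z$ penguins decouple while $Y_{1,2}$ do not. We eliminate the couplings in three steps.

\head{Step 1}

Integrating out $H$ gives ${\cal H}_{\rm eff}=-JJ^\dagger/M^2$. Choose phases such that $C|\bar\cM\rangle=|\cM\rangle$ and
\begin{equation}
\langle0|\bar qP_RQ|\bar\cM\rangle=-\langle0|\bar qP_LQ|\bar\cM\rangle\equiv g=\frac{F_\cM m_\cM^2}{2(m_Q+m_q)}>0 .
\end{equation}
The decay amplitudes are then
\begin{gather}
\langle\mm|{\cal H}_{\rm eff}|\bar\cM\rangle=\bar u(h_2P_R-h_1P_L)v,\qquad
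\langle\mm|{\cal H}_{\rm eff}|\cM\rangle=\bar u(h_1^*P_R-h_2^*P_L)v,\label{amp}\\
h_1=gY_1Y_\mu^*/M^2,\qquad h_2=gY_2^*Y_\mu/M^2 .\label{h12}
\end{gather}

\head{Step 2}

The $\Delta F=2$ part of ${\cal H}_{\rm eff}$ is $-(Y_1Y_2^*/M^2)\,Q_4$, where $Q_4=(\bar qP_RQ)(\bar qP_LQ)$. Write $\langle\cM|Q_4|\bar\cM\rangle=2g^2B_4$. At leading order in QCD the coefficient of $Q_4$ runs like a squared quark mass and induces no other operator \cite{BJU}, so $B_4$ is scale independent. Higher orders can be absorbed into this real, positive number. With $2m_\cM M_{12}=\langle\cM|{\cal H}_{\rm eff}|\bar\cM\rangle$ and (\ref{h12}),
\begin{equation}\label{master}
M_{12}^H=-\frac{B_4\Lambda^2}{m_\cM}\,h_1h_2 .
\end{equation}
The quark couplings, quark masses and decay constant have dropped out.

\head{Step 3}

Since $Y_{1,2}$ are arbitrary, so are $h_{1,2}$. At fixed $\Lambda$, (\ref{master}) is therefore the \emph{only} constraint. It remains to express it through observables and to extremize the rates subject to it.

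\subsection{Correlations in the $B_{s,d}$ Systems}

With $\lambda_t=V_{tq}^*V_{tb}$, the SM decay amplitude is $A_{\rm SM}\,\bar u\gamma_5v$, and
\begin{equation}
A_{\rm SM}=\frac{G_F^2M_W^2}{\pi^2}\lambda_tY(x_t)F_{B}m_\mu,\qquad
M_{12}^{\rm SM}=\frac{G_F^2M_W^2}{12\pi^2}\lambda_t^2\,m_BF_B^2\hat B\,\eta_BS_0(x_t).
\end{equation}
Put $a_i=h_i/A_{\rm SM}$ and $\Delta=M_{12}/M_{12}^{\rm SM}=|\Delta|e^{i\phi}$. Let $z=(C_{10}-C_{10}')/C_{10}^{\rm SM}\neq0$, and let $\Delta_0$ be the value of $\Delta$ without $H$ exchange. Higgs dominance means $z=\Delta_0=1$. Equation (\ref{master}) becomes
\begin{equation}\label{w}
a_1a_2=w\equiv\frac{\Delta_0-\Delta}{\kappa},\qquad
\kappa=\frac{3\sqrt2\,G_FM_W^2}{\pi^2}\,\frac{B_4\,Y(x_t)^2}{\hat B\,\eta_BS_0(x_t)}\,\frac{\bar M^2}{m_B^2}>0 .
\end{equation}
We use $Y=0.94$ and $\eta_BS_0=1.27$. The lattice results of \cite{HPQCD}, converted to our normalization, give $(\hat B,B_4)=(1.23,1.14)$ for $B_s$ and $(1.22,1.19)$ for $B_d$. To about $10\%$,
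\begin{equation}\label{kappa}
\kappa_s=\Big(\frac{\bar M}{37.1\gev}\Big)^2,\qquad \kappa_d=\Big(\frac{\bar M}{35.6\gev}\Big)^2 .
\end{equation}

Neglecting $m_\mu^2/m_B^2$, the two helicity amplitudes are $A_i=z+a_i$, equal to $P\mp S$ in the notation of \cite{BFGK}. Equations (16), (17) and (28) of that paper read
\begin{equation}\label{obs}
R=\frac{|A_1|^2+|A_2|^2}{2},\qquad T\equiv A_1A_2=R\,(\cA+i\cS)\,e^{i\phi},\qquad
\bar R=R\,\frac{1+y\cA}{1+y}.
\end{equation}
Here $\bar R$ is the time-integrated branching ratio in units of its SM value, and $y=y_s\simeq0.064$ or $y=y_d\simeq0$. Thus $R$ and $T$ are measurable.

As a check of the normalization, take MFV with $a_2/a_1=0.02$, $\bar M=4\gev$ and $Br(B_s\to\mm)=10^{-6}$, so that $R\simeq a_1^2/2\simeq290$. Then (\ref{w}) shifts $\Delta M_s$ by $-2.4\,{\rm ps}^{-1}$. Equation (4.11) of \cite{BCRS}, with older inputs, gives $-2.1\,{\rm ps}^{-1}$.

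We find the following results, where $[x]_+=\max(x,0)$.

\head{1.} \emph{A set of values of $\Delta M$, $\phi$, $\bar R$, $\cA$ and $\cS$ can be realized by some $Y_1,Y_2$ if and only if}
\begin{equation}\label{sum}
\big|w-(\sqrt T-z)^2\big|+\big|w-(\sqrt T+z)^2\big|=2|z|\sqrt{2\,(R+|T|)} .
\end{equation}

To see this, choose roots with $\sqrt T=\sqrt{A_1}\sqrt{A_2}$. From $w=(A_1-z)(A_2-z)$ we get
\[
w-(\sqrt T\mp z)^2=-z\,\big(\sqrt{A_1}\mp\sqrt{A_2}\big)^2 .
\]
The two moduli add up to $2|z|(|A_1|+|A_2|)$, and $(|A_1|+|A_2|)^2=2(R+|T|)$. This proves necessity.

Conversely, suppose (\ref{sum}) holds, and let $A_{1,2}$ be the roots of $zx^2-(z^2+T-w)x+zT=0$. Then $A_1A_2=T$ and $(A_1-z)(A_2-z)=w$. These amplitudes also satisfy (\ref{sum}), which fixes $R$ uniquely, so they reproduce the given $R$. The couplings follow from (\ref{h12}).

For $\cA^2+\cS^2<1$, (\ref{sum}) is an ellipse in the $w$ plane. For $\Delta\ne\Delta_0$, mixing places $w$ on the ray through $\Delta_0-\Delta$. If the ray misses the ellipse, the model is excluded for every mass and every flavour structure. Otherwise the data determine $\kappa$, and hence $M_A/\tan\beta$, up to a twofold ambiguity. This settles Goal 1.

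\head{2.} \emph{For $z=1$, $|w|\le\epsilon$ and $R\ge\frac12+\epsilon$, the two asymmetries obey}
\begin{equation}\label{ring}
\sqrt{\cA^2+\cS^2}\ \ge\ \frac{\sqrt{2R-1-2\epsilon}-\epsilon}{R}.
\end{equation}

Indeed, let $x=|A_1|+|A_2|\ge\sqrt{2R}\ge1$. Since $\big||A_i|-1\big|\le|a_i|$,
\[
-\epsilon\le(|A_1|-1)(|A_2|-1)=|T|-x+1=\tfrac12\big[(x-1)^2+1-2R\big].
\]
The last form gives $x-1\ge\sqrt{2R-1-2\epsilon}$, and the preceding one gives $|T|\ge x-1-\epsilon$. Together they are (\ref{ring}). For small $\epsilon$ and $R$ near one, a measurement $\cA\simeq0$ would therefore require large CP violation in $B_s\to\mm$.

\head{3.} \emph{Define $c>0$ and $\theta$ by $z^*+y\,e^{-i\phi}z=c\,e^{i\theta}$, and put $w'=e^{2i\theta}w$ and $u=\sqrt{(|w'|+\re w')/2}$. For a given mixing amplitude, the possible values of $\bar R$ are exactly those with}
\begin{equation}\label{floor}
(1+y)\bar R\ \ge\ \frac{1-y^2}{2}|z|^2+y\,\re(e^{-i\phi}w)-\re w'+2\Big[u-\frac c2\Big]_+^2 .
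\end{equation}

For the proof let $p=(a_1+a_2)/2$, which is arbitrary at fixed $w$. Then $R=|z+p|^2+|p^2-w|$ and $T=z^2+2zp+w$. Insert these into $(1+y)\bar R=R+y\,\re(e^{-i\phi}T)$, set $x=e^{i\theta}p$, and use $c^2=(1+y^2)|z|^2+2y\,\re(e^{-i\phi}z^2)$:
\[
(1+y)\bar R=\frac{1-y^2}{2}|z|^2+y\,\re(e^{-i\phi}w)-\frac{c^2}{2}+G(x),\qquad G(x)=|x+c|^2+|x^2-w'| .
\]
Write $w'=\omega^2$ with $\omega=u+i\nu$. We minimize $G$ in two cases.

If $u\le c/2$, replace the second modulus by the real part:
\[
G(x)\ge2\Big(\re x+\frac c2\Big)^2+\frac{c^2}{2}-\re w'\ge\frac{c^2}{2}-\re w' .
\]
Equality holds at $x=-c/2-2iu\nu/c$, because there $x^2-w'=(c^2/4-u^2)(1+4\nu^2/c^2)$ is real and non-negative.

If $u\ge c/2$, the number $t=(c-\omega^*)/\omega$ has $|t|\le1$. With $x=-\omega+\delta$ the terms linear in $\delta$ cancel in
\[
G(x)\ge|x+c|^2+\re\big[t(x^2-w')\big]=|c-\omega|^2+|\delta|^2+\re(t\delta^2)\ge|c-\omega|^2 .
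\]
Equality holds at $\delta=0$, and $|c-\omega|^2=c^2/2-\re w'+2(u-c/2)^2$.

The two cases give (\ref{floor}). All larger values occur because $G$ is continuous and unbounded above. This settles Goal 2. For $w=0$ and $z=1$ we recover $\bar R\ge(1-y)/2$ \cite{BFGK}.

\head{4.} \emph{Under Higgs dominance, with $\Delta M_s$ at its SM value and $y_s$ neglected, a new mixing phase forces $\bar R>1$ if and only if}
\begin{equation}\label{crit}
\kappa_s<\frac{\sigma}{1+\sigma},\qquad\sigma=|\sin(\phi/2)| .
\end{equation}

Here $c=1$ and $w'=w=(1-e^{i\phi})/\kappa_s$. Hence $|w|=2\sigma/\kappa_s$, $\re w\ge0$ and $u^2=\sigma(1+\sigma)/\kappa_s$. For $u\le\frac12$ the minimum in (\ref{floor}) is at most $\frac12$. For $u\ge\frac12$ it is
\begin{equation}\label{edge}
\bar R_{\min}=1-2\sqrt{\frac{\sigma(1+\sigma)}{\kappa_s}}+\frac{2\sigma}{\kappa_s}.
\end{equation}
This exceeds one exactly when (\ref{crit}) holds, and (\ref{crit}) itself implies $u>1$.

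Equation (\ref{edge}) is the model-independent form of the correlation in \cite{Buras09}. For $S_{\psi\phi}=0.8$ ($\phi\simeq-51^\circ$) and $\bar M=10\gev$ it gives $\bar R\gtrsim7$, a branching ratio above $2\times10^{-8}$. But (\ref{crit}) requires $\kappa_s<\frac12$, or $\bar M<26\gev$. In our reference range no mixing phase forces an enhancement. Instead, the mixing data now restrict the decay, through (\ref{ring}) and the next result.

\head{5.} \emph{Under Higgs dominance, for every flavour structure,}
\begin{equation}\label{Bd}
\frac{Br(B_d\to\mm)}{Br(B_d\to\mm)_{\rm SM}}\ \ge\ \frac12-\frac{1-\re\Delta_d}{\kappa_d}.
\end{equation}

This is (\ref{floor}) for $y=0$ with its last, non-negative term omitted. Any suppression below one half must be accompanied by a deficit in $\re\Delta_d$.

\subsection{Correlations in the $K$ System}

We take $V_{us}V_{ud}^*$ real and neglect indirect CP violation in the decays, so that $K_{L,S}=(\bar K^0\pm K^0)/\sqrt2$. Define four real amplitudes by
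\begin{equation}\label{ps}
p_L+ip_S=\frac{h_1+h_2}{\sqrt2\,\cN},\qquad s_S+is_L=\frac{h_2-h_1}{\sqrt2\,\cN},
\end{equation}
where $\cN>0$ is a normalization. By (\ref{amp}), Higgs exchange contributes $\cN\,\bar u(p_L\gamma_5+is_L)v$ to $K_L\to\mm$ and $\cN\,\bar u(ip_S\gamma_5+s_S)v$ to $K_S\to\mm$. Adding the other contributions as in \cite{Chob},
\begin{align}
Br(K_L\to\mm)&={\cal B}_L\big[(c_L+p_L)^2+I_L^2+\beta_\mu^2s_L^2\big],\label{KL}\\
Br(K_S\to\mm)&={\cal B}_S\big[(c_S+p_S)^2+\beta_\mu^2(d_S+s_S)^2+\beta_\mu^2I_S^2\big].\label{KS}
\end{align}
Here $\beta_\mu^2=1-4m_\mu^2/m_K^2=0.820$ and ${\cal B}_{L,S}=\tau_{L,S}\,m_K\beta_\mu\cN^2/8\pi$. The real numbers $c_L,c_S,d_S$ are the dispersive amplitudes without $H$, and $I_{L,S}$ are the absorptive ones. The first term of (\ref{KS}) is the $\ell=0$ rate. The measured $K_L$ rate fixes
\begin{equation}\label{D}
D^2\equiv(c_L+p_L)^2+\beta_\mu^2s_L^2 .
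\end{equation}
We adopt the normalization of \cite{HHR}, ${\cal B}_L=2\beta_\mu(\alpha m_\mu/\pi m_K)^2Br(K_L\to\gamma\gamma)$. This gives
\[
{\cal B}_L=2.41\times10^{-10},\qquad{\cal B}_S=4.22\times10^{-13},\qquad\cN=4.16\times10^{-13}.
\]

Equation (\ref{master}) now reads
\begin{equation}\label{XX}
(s_S+is_L)^2-(p_L+ip_S)^2=X+iX'\equiv\frac{2m_KM_{12}^H}{B_4\Lambda^2\cN^2}.
\end{equation}
The real part measures the Higgs contribution $\Delta M_K^H=2\,\re M_{12}^H$, and the imaginary part its contribution to $\varepsilon_K$. With $B_4=0.90$ \cite{FLAG} and $r=\Delta M_K^H/\Delta M_K^{\rm exp}$,
\begin{equation}\label{X}
X=r\,\Big(\frac{105.5\tev}{\Lambda}\Big)^2=2.56\,r\,\Big(\frac{40\gev}{\bar M}\Big)^2 .
\end{equation}

\head{6.} \emph{The squared Higgs amplitudes $\rho_{L}^2=p_{L}^2+s_{L}^2$ and $\rho_{S}^2=p_{S}^2+s_{S}^2$ satisfy}
\begin{equation}\label{Ksum}
\rho_S^2=\rho_L^2+X .
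\end{equation}

This is the real part of (\ref{XX}). Physically, each kaon is pushed down in mass in proportion to its squared coupling to $H$, and the same coupling governs its decay. One can arrange $Y_1$ and $Y_2$ to cancel in the $K_L$ decay and add in the $K_S$ decay, but the imbalance then appears in $\Delta M_K$.

\head{7.} \emph{Suppose $|c_L|\ge(\beta_\mu^{-2}-1)D\simeq0.22\,D$, as is amply the case in the SM. Then for every $\lambda>1$}
\begin{equation}\label{ceil}
\frac{Br(K_S\to\mm)}{{\cal B}_S}\le\lambda\left[(|c_L|+D)^2+X+\frac{c_S^2}{\lambda-1}+\frac{\beta_\mu^2d_S^2}{\lambda-\beta_\mu^2}\right]+\beta_\mu^2I_S^2 .
\end{equation}
\emph{If $c_S\ne0$ and $(|c_L|+D)^2+X>0$, the minimum over $\lambda$ is the exact maximum for given $D$ and $X$.}

First we bound $\rho_L$. Let $\xi=-{\rm sgn}(c_L)(c_L+p_L)\in[-D,D]$. By (\ref{D}),
\[
\rho_L^2=c_L^2+D^2/\beta_\mu^2+2|c_L|\,\xi-(\beta_\mu^{-2}-1)\,\xi^2 .
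\]
Under the stated condition this increases on $[-D,D]$. Hence $\rho_L\le|c_L|+D$, with equality at $\xi=D$, where $s_L=0$. Next, completing squares gives
\[
(c_S+p_S)^2\le\lambda p_S^2+\frac{\lambda c_S^2}{\lambda-1},\qquad
\beta_\mu^2(d_S+s_S)^2\le\lambda s_S^2+\frac{\lambda\beta_\mu^2d_S^2}{\lambda-\beta_\mu^2}.
\]
Adding these and using (\ref{Ksum}) proves (\ref{ceil}).

Both inequalities are equalities at $p_S=c_S/(\lambda-1)$ and $s_S=\beta_\mu^2d_S/(\lambda-\beta_\mu^2)$. Along this curve $\rho_S^2$ falls continuously from $\infty$ to $0$ as $\lambda$ runs from $1$ to $\infty$. For one $\lambda$ it equals $(|c_L|+D)^2+X$, and there the bound is attained. This settles Goal 3 for degenerate Higgs bosons. The constraint from $\varepsilon_K$ was not used.

\head{8.} \emph{The CP-violating rate obeys}
\begin{equation}\label{l0}
Br(K_S\to\mm)_{\ell=0}\le{\cal B}_S\left[\,|c_S|+\sqrt{\frac{D^2}{\beta_\mu^2}+\frac{X+\sqrt{X^2+X'^2}}{2}}\ \right]^2 .
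\end{equation}

The function $f(x)=(|x|-\re x)/2$ satisfies $f(x_1+x_2)\le f(x_1)+f(x_2)$ and $f(x^2)=(\im x)^2$. Applying it to $(p_L+ip_S)^2=(s_S+is_L)^2-X-iX'$ gives
\begin{equation}\label{pS}
p_S^2\le s_L^2+\tfrac12\big(X+\sqrt{X^2+X'^2}\big).
\end{equation}
Together with $s_L^2\le D^2/\beta_\mu^2$, this is (\ref{l0}). For $X=X'=0$ the bound is attained at $p_L=s_S=-c_L$ and $p_S=s_L={\rm sgn}(c_S)D/\beta_\mu$.

This settles Goal 4. The bound contains neither $c_L$ nor $d_S$, so it is free of the dispersive two-photon amplitudes, which are the main hadronic uncertainty in both decays.

\subsection{Mass Splitting and Additional Doublets}

Let the real and imaginary parts of $H$ now have masses $M_1$ and $M_2$. A rephasing of $H$ brings any mass matrix of these two fields to this form. Define
\[
\frac1{M^2}=\frac12\Big(\frac1{M_1^2}+\frac1{M_2^2}\Big),\qquad\zeta=\frac{M_2^2-M_1^2}{M_2^2+M_1^2}.
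\]
Then ${\cal H}_{\rm eff}=-[JJ^\dagger+\frac\zeta2(J^2+J^{\dagger2})]/M^2$, and (\ref{h12}) becomes
\[
h_1=gY_\mu^*(Y_1-\zeta Y_2^*)/M^2,\qquad h_2=gY_\mu(Y_2^*-\zeta Y_1)/M^2 .
\]
Mixing also involves $\langle\cM|(\bar qP_{L,R}Q)^2|\bar\cM\rangle\equiv-2g^2kB_4$, evaluated at the scale $M$. We need only $0\le k\le1$. Factorization at large $N_c$ gives $k=1$, while the QCD factors of \cite{BJU} give $k\approx0.3$ for kaons and $k\approx0.6$ for $B$ mesons. We have
\[
m_\cM M_{12}^H=-\frac{g^2B_4}{M^2}\Big[Y_1Y_2^*-\frac{k\zeta}{2}(Y_1^2+Y_2^{*2})\Big].
\]
Solving for $Y_1$ and $Y_2^*$, with $\chi=\arg Y_\mu$, we obtain
\begin{gather}
M_{12}^H=-\frac{B_4\Lambda^2}{m_\cM}\,n\,\Big[h_1h_2+\eta\,\big(e^{2i\chi}h_1^2+e^{-2i\chi}h_2^2\big)\Big],\label{split}\\
n=\frac{1+\zeta^2-2k\zeta^2}{(1-\zeta^2)^2}\ge1,\qquad
\eta=\zeta\,\frac{1-k(1+\zeta^2)/2}{1+\zeta^2-2k\zeta^2}.\nonumber
\end{gather}
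In the last fraction the numerator is non-negative, and the denominator exceeds it by $(1-k)\zeta^2+k(1-\zeta^2)/2\ge0$. Thus $|\eta|\le|\zeta|$, and the new term in the bracket is at most $|\zeta|(|h_1|^2+|h_2|^2)$ in modulus.

For kaons, $|h_1|^2+|h_2|^2=\cN^2(\rho_L^2+\rho_S^2)$, so (\ref{Ksum}) is replaced by
\begin{equation}
(1-2|\zeta|)\,\rho_S^2\le(1+2|\zeta|)\,\rho_L^2+[X]_+ .
\end{equation}
For $|\zeta|<\frac12$, the resulting bound on $\rho_S^2$ takes the place of $(|c_L|+D)^2+X$ in (\ref{ceil}). Since $f(x)\le|x|$, the right-hand side of (\ref{pS}) grows by at most $2|\zeta|(\rho_L^2+\rho_S^2)$.

For $B_d$ under Higgs dominance, let $N=(|a_1|^2+|a_2|^2)/2$ and $p=(a_1+a_2)/2$. Then $N\ge2(\re p)^2-\re(a_1a_2)$, while (\ref{split}) gives $\re(a_1a_2)\le[\re w]_++2|\zeta|N$ with $w=(1-\Delta_d)/\kappa_d$. Minimizing $R=1+2\,\re p+N$ over $\re p$ yields
\begin{equation}
R\ge\tfrac12-|\zeta|-[\re w]_+ .
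\end{equation}

For $|M_1^2-M_2^2|\le M_Z^2$ and $M\ge1\tev$ one has $|\zeta|<0.005$, and these bounds change by a few per cent. The second loophole of Goal 3 therefore needs a large relative splitting.

The restriction to one heavy doublet is essential. If one doublet carries $Y_1$, another carries $Y_2$, and both couple to muons without mixing with each other, then $h_1$ and $h_2$ are arbitrary while $M_{12}^H=0$.

\subsection{Maximal Enhancements and Suppressions}

We now assume Higgs dominance and $\zeta=0$. For the $B$ systems we use the benchmarks $\re\Delta_d\ge0.85$ and $|\Delta_s-1|\le0.15$. At $2\sigma$, (\ref{data}) gives $0.72\le\bar R_s\le1.06$, and hence $0.72\le R_s\le1.21$. The right-hand side of (\ref{ring}) is a concave function divided by $R$, so its minimum lies at an endpoint, here $R=0.72$.

For $K_L\to\mm$, the analysis of \cite{HHR} gives $|I_L|=5.20$ and $|c_L|=1.96\pm0.39$. The opposite interference sign would give a smaller $|c_L|$. The measured ratio $Br(K_L\to\mm)/Br(K_L\to\gamma\gamma)=(1.250\pm0.024)\times10^{-5}$ implies $D^2=1.34\pm0.54$.

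For $K_S\to\mm$, the SM amplitudes collected in \cite{Chob} correspond to $|c_S|=0.67$, $|d_S|=3.49$ and $|I_S|=1.50$, with a $30\%$ uncertainty on the long-distance rate. We move the $K_L$ inputs up by $2\sigma$ and that rate up by $30\%$, all at once:
\begin{equation}\label{inputs}
|c_L|=2.74,\quad D=1.56,\quad|c_S|=0.70,\quad|d_S|=3.98,\quad|I_S|=1.71 .
\end{equation}
Choosing $\lambda=1.6$ in (\ref{ceil}) gives
\begin{equation}\label{num}
Br(K_S\to\mm)\le(59.9+1.6\,X)\,{\cal B}_S=\Big[2.53+0.17\,r\Big(\frac{40\gev}{\bar M}\Big)^2\Big]\times10^{-11}.
\end{equation}
At $X=2.56$ the CP-conserving choice $p_S=s_L=0$ reaches $63.1\,{\cal B}_S$, against the bound $64.0\,{\cal B}_S$. Imposing $\varepsilon_K$ could thus improve (\ref{num}) there by less than $2\%$.

In Table~\ref{tab} we take $r\le1$, which only requires the rest of $\Delta M_K$ to be non-negative. For the last row we also require the Higgs contribution to $|\varepsilon_K|$ not to exceed the measured value, so that $|X'|<0.02$.

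\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
Observable & Eq. & SM & $\bar M=40\gev$ & $\bar M=80\gev$ & $\bar M\to\infty$\\
\hline
$\bar R_d$ & (\ref{Bd}) & 1 & $\ge0.38$ & $\ge0.47$ & $\ge0.50$\\
$\bar R_d/\bar R_s$ & (\ref{Bd}) & 1 & $\ge0.35$ & $\ge0.44$ & $\ge0.47$\\
$\sqrt{\cA^2+\cS^2}$ in $B_s\to\mm$ & (\ref{ring}) & 1 & $\ge0.41$ & $\ge0.80$ & $\ge0.92$\\
$10^{11}\,Br(K_S\to\mm)$ & (\ref{num}) & 0.52 & $\le2.7$ & $\le2.6$ & $\le2.6$\\
$10^{12}\,Br(K_S\to\mm)_{\ell=0}$ & (\ref{l0}) & 0.19 & $\le4.0$ & $\le2.9$ & $\le2.5$\\
\hline
\end{tabular}
\caption{Bounds for arbitrary complex $Y_1$ and $Y_2$ under Higgs dominance. They hold for the inputs stated in the text and are not confidence limits from a fit.}
\label{tab}
\end{table}

The two kaon bounds lie about 8 and 50 times below the experimental limit. The step from the $3.5\times10^{-11}$ of \cite{Chob} to $2.7\times10^{-11}$ benefits from newer $K_L$ input. The new feature is that the bound holds for all chiralities and phases. It also tolerates sizeable cancellations: $r=10$ at $\bar M=40\gev$ raises (\ref{num}) only to $4.3\times10^{-11}$.

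We can also say what is needed to reach the LHCb limit, $498\,{\cal B}_S$. With (\ref{inputs}), the triangle inequality applied to (\ref{KS}) gives $\sqrt{Br/{\cal B}_S}\le3.99+\rho_S$. The limit then requires $\rho_S\ge18.3$, and (\ref{Ksum}) gives $X\ge316$, that is
\begin{equation}\label{need}
\Lambda\lesssim6\tev\times\sqrt r .
\end{equation}
For $\bar M\ge40\gev$ this means $r>120$. Higgs-induced rates of this size, as in the fine-tuned regions of \cite{Chob}, thus need a Higgs contribution to $\Delta M_K$ more than a hundred times the measured value, cancelled by other NP. Without such a cancellation, the saturation found in \cite{DG} requires both quark couplings to be present and $|Y_\mu|\gtrsim0.17\,M/{\rm TeV}$. That is allowed in the general model of \cite{DG}, but it is over ten times the largest value in our supersymmetric range.

\section{Final Messages and Three Open Questions}

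For one heavy doublet, the correlation between mixing and dimuon decays can be found without choosing a flavour model. The sum rule (\ref{sum}) contains all of it in the $B$ systems, and (\ref{floor}) and (\ref{ceil}) give the exact extremes of the rates. The enhancement of $B_s\to\mm$ highlighted in \cite{Buras09} and the known bound of one half are two regimes of the same formula. In the range left by the LHC, mixing protects $B_d\to\mm$ from a strong suppression and $K_S\to\mm$ from a strong enhancement.

An observation of $K_S\to\mm$ well above $3\times10^{-11}$ would therefore point to a large cancellation in $\Delta M_K$, a much larger muon coupling, further scalars, or new vector operators such as those of \cite{DG,BBLS}.

The numerical bounds rest on Higgs dominance. Where boxes or $Z$ penguins matter, the general formulae still apply, but $z$, $\Delta_0$, $c_L$, $c_S$ and $r$ must be taken from the model. We have not addressed the $K\to\pi\nu\bar\nu$ and lepton flavour correlations of \cite{Buras09}. Three questions remain:
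\begin{itemize}
\item Can the cancellation between gluino boxes and double Higgs penguins be bounded for general squark mass matrices?
\item How far can $K_L\to\pi^0\mm$, which involves the same $Y_1$ and $Y_2$, tighten the kaon bounds?
\item Can $\cA$ and $\cS$ be measured well enough to test (\ref{ring}), and eventually to extract $M_A/\tan\beta$ from (\ref{sum})?
\end{itemize}

\end{document}
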